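\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Counting surfaces in an alternating link complement]{A short proof of the polynomial bound for surfaces in an alternating link complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a link with a connected, reduced, prime alternating diagram of $n$ crossings. We give a short proof that for $g\ge 2$ its complement contains at most $(2n^2)^{24(g-1)}$ closed incompressible surfaces of genus $g$, up to isotopy. This implies the bound $C_g n^{40g^2}$ of Hass, Thompson and Tsvietkova.
\end{abstract}

\maketitle

\section{Overview}

Let $M_L=S^3-L$, where $L$ is a prime, non-split link given by a reduced alternating diagram with $n$ crossings. For $g\ge2$, write $N_g(L)$ for the number of isotopy classes of closed, connected, incompressible surfaces of genus $g$ in $M_L$. Hass, Thompson and Tsvietkova proved that $N_g(L)\le C_g n^{40g^2}$ for an explicit constant $C_g$ \cite[Theorem 5.1]{HTT1}. In this paper we give a simpler proof, which yields the stronger bound $N_g(L)\le (2n^2)^{24(g-1)}$.

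The proof in \cite{HTT1} first compresses the surface along meridians. It puts the resulting punctured surface in Menasco's standard position \cite{Menasco}, and uses a list of restrictions on words in punctures and saddles to bound the number of words and the length of each. It then returns to closed surfaces by counting the ways of attaching tubes. Purcell and Tsvietkova extended this method to other surfaces and links, with an exponent that is again quadratic in the Euler characteristic for alternating links in $S^3$ \cite{PT1,PT2}. Lackenby and Tsvietkova obtained a linear exponent for all hyperbolic links, with unspecified constants, using stable minimal surfaces and thick triangulations \cite{LT}.

We keep the surface closed throughout, so there are no punctures, words or tubings to consider. The surface meets the faces of the diagram in arcs. We show that all but at most $24(g-1)$ of these arcs come in pairs running along the two sides of an edge of the diagram. The remaining arcs determine the surface, and each has fewer than $2n^2$ possible positions.

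The ingredients have earlier sources. The position in Section~\ref{Position} and the way alternation is used are Menasco's. The Euler characteristic count is the usual one for combinatorial area \cite{Lackenby}, and a version of it is \cite[Lemma 4.3]{HTT1}. Lemma~\ref{Squares} adapts to closed surfaces the fact that a meridianally incompressible surface has no curve made only of saddles \cite[Lemma 2]{Menasco}. Lemma~\ref{Determined} follows the idea of Tollefson's theorem that quadrilaterals determine a normal surface up to vertex links \cite{Tollefson,Kang}. For surfaces with boundary, pieces of zero area are recovered from the other pieces in \cite{HTT2,PT1}, and a count of multisets like our final one appears in \cite{LT}. We prove all that we need of these ideas.

\section{Standard position for a closed surface}\label{Position}

A diagram on a sphere $Q$ is \emph{prime} if every circle that meets it transversely in two points has no crossings on one of its sides. By \cite[Theorem 1]{Menasco}, a reduced alternating diagram is connected and prime if and only if its link is non-split and prime. We use this only to pass between the two readings of the hypothesis. In particular $M_L$ is irreducible. A solid torus contains no closed incompressible surface, so we may assume $n>0$.

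Put a small ball, or \emph{bubble}, around each crossing. Arrange that $L$ lies in $Q$ outside the bubbles, and that at each bubble the overstrand runs across the upper hemisphere and the understrand across the lower one. Replacing the equatorial disks of the bubbles by the upper or lower hemispheres turns $Q$ into a sphere $S_+$ or $S_-$. These spheres bound balls $B_+$ and $B_-$ whose interiors miss $L$ and the bubbles.

An \emph{edge} is an arc of $L$ outside the bubbles. Each of its ends is an \emph{over end} or an \emph{under end}, according to the strand that continues it. The ends of edges cut the equator of each bubble into four \emph{corners}. The edges cut the part of $Q$ outside the bubbles into \emph{faces}, which we color in checkerboard fashion. The hypotheses on the diagram give the following.
\begin{enumerate}
\item[(D1)] Faces are disks, and the four faces at a bubble are distinct, since the diagram is connected and reduced.
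\item[(D2)] Two faces share at most one edge, since the diagram is prime.
\item[(D3)] Each edge has one over end and one under end, since the diagram is alternating.
\end{enumerate}

A \emph{saddle} is a properly embedded disk in a bubble whose boundary separates the two strands and crosses each corner once. The equator cuts this boundary into four \emph{passes}. The two upper passes lie on opposite sides of the overstrand, and each goes around an under end. Each of the two lower passes goes around an over end. See Figure~\ref{Picture}. If a bubble contains several disjoint saddles, then the $i$th upper pass from the overstrand, on either side, belongs to the $i$th saddle from the top.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray] (0,0) circle (1);
\draw[line width=2pt] (0,-1.6)--(0,1.6) (-1.6,0)--(-1,0) (1,0)--(1.6,0);
\foreach \a in {0,180}
  {\draw[thick,rotate=\a] (45:1.7)--(45:1)
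     .. controls (45:0.4) and (-45:0.4) .. (-45:1)--(-45:1.7);}
\foreach \a in {90,270}
  {\draw[thick,dashed,rotate=\a] (45:1)
     .. controls (45:0.4) and (-45:0.4) .. (-45:1);}
\begin{scope}[xshift=5cm]
\draw[gray] (0,0) circle (1);
\draw[gray] (4,0) circle (1);
\draw[line width=2pt] (-1.6,0)--(3,0) (5,0)--(5.6,0)
     (0,1)--(0,1.6) (0,-1)--(0,-1.6) (4,-1.6)--(4,1.6);
\draw[thick] (0.707,0.707)--(3.293,0.707)
     .. controls (3.8,0.5) and (3.8,-0.5) .. (3.293,-0.707)--(0.707,-0.707);
\draw[thick,dashed] (0.707,0.707)
     .. controls (0.2,0.5) and (0.2,-0.5) .. (0.707,-0.707);
\node at (2,0.25) {$e$};
\node at (2,1) {$\alpha_1$};
\node at (2,-1) {$\alpha_2$};
\end{scope}
\end{tikzpicture}
\caption{Views from above, with $L$ in bold and lower passes dashed. Left: the four passes of a saddle and the four arcs ending on it. Right: a pair along an edge $e$.}
\label{Picture}
\end{figure}

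A closed surface $F\subset M_L$, possibly disconnected, is in \emph{standard position} if it is transverse to $S_\pm$, meets the bubbles in saddles, meets $B_\pm$ in disks, and meets the faces in \emph{arcs} that each join two distinct corners. The \emph{type} of an arc is the set of these two corners.

The components of $F\cap S_+$ are the \emph{top curves}, and those of $F\cap S_-$ are the \emph{bottom curves}. A top curve alternates between arcs and upper passes, and a bottom curve between arcs and lower passes. Every arc lies on one top curve and one bottom curve. The \emph{length} $|C|$ of a curve $C$ is its number of arcs.

\begin{lemma}\label{Standard}
A closed connected incompressible surface $F\subset M_L$ of positive genus can be isotoped into standard position so that:
\begin{enumerate}
\item\label{Twice} A curve that meets a bubble in more than one pass meets it in exactly two, and these belong to the same saddle.
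\item\label{Length} Every curve has even length, at least four.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the union of the vertical diameters of the bubbles, each joining an understrand to an overstrand. A surface transverse to $\gamma$ meets a thin neighborhood of $\gamma$ in disks. Expanding this neighborhood to fill the bubbles produces one saddle for each point of intersection with $\gamma$. Among the positions of $F$ that are transverse to $S_\pm$ and meet the bubbles in saddles, choose one with the fewest saddles and, subject to that, the fewest curves. We may suppose that each saddle meets $\gamma$ once. We argue for $B_+$ and the top curves; the other side is symmetric.

Suppose a component of $F\cap B_+$ is not a disk. By the loop theorem, $F\cap B_+$ has a compressing disk $D$ in the interior of $B_+$. Since $F$ is incompressible, $\partial D$ bounds a disk in $F$, and this disk does not lie in $B_+$. Replace it by $D$. The new surface is isotopic to $F$ by irreducibility, and has fewer curves and no more saddles, a contradiction. So $F$ meets $B_\pm$ in disks. No curve lies in a face, since such a curve would bound a disk of $F$ on each side, making $F$ a sphere.

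For (\ref{Twice}), take a segment $\delta$ across the upper hemisphere of a bubble that meets the overstrand and each upper pass once. Two points of a top curve $C$ lie on the same side of any other top curve $C'$. Hence
\begin{equation}\label{Parity}
\text{between two points of $C\cap\delta$ there is an even number of points of $C'\cap\delta$.}
\end{equation}
Suppose some curve $C$ has two passes on the same side of the overstrand. Choose the curve and the passes with as few passes between them as possible. By \eqref{Parity} there are none between them, so they belong to adjacent saddles. The part $\delta'$ of $\delta$ joining them, together with a path across the disk of $F\cap B_+$ bounded by $C$, bounds a disk in one of the balls into which $F$ cuts $B_+$. Extend this disk from $\delta'$ into the bubble, between the two saddles, as far as $\gamma$. Pushing $F$ across the extended disk removes two points of $F\cap\gamma$, contrary to minimality.

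So a curve has at most one pass on each side of an overstrand. Suppose $C$ contains the $i$th pass on one side and the $j$th on the other. By \eqref{Parity}, any curve that meets $\delta$ between these passes does so once on each side. Thus $i=j$, which proves (\ref{Twice}).

An arc with both ends on one corner would give its top curve two passes on the same side of an overstrand. So there is no such arc, and $F$ is in standard position. Consecutive arcs of a curve lie in faces of opposite colors, so lengths are even. If a top curve had length two, its two passes would join the same two faces. By (D2) and (D3) both would go around the same under end, and so they too would lie on the same side of an overstrand. This proves (\ref{Length}).
\end{proof}

\begin{lemma}\label{Types}
Two surfaces in standard position that have the same number of arcs of each type are isotopic in $M_L$.
\end{lemma}

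\begin{proof}
The number of saddles in a bubble equals the number of arcs ending on any one of its corners, so we can make the surfaces agree in the bubbles. In a face, disjointness forces the arcs leaving a corner to be ordered by their destinations, and arcs of one type to be parallel. So we can make the surfaces agree in the faces as well. They now have the same curves, and a system of disjoint disks in a ball is determined up to isotopy by its boundary.
\end{proof}

\section{Pairing the arcs of a surface}\label{Pairing}

In this section $F$ is a closed connected incompressible surface of genus $g\ge2$, positioned as in Lemma~\ref{Standard}. A curve is a \emph{square} if it has length four, and is \emph{long} otherwise. An arc is \emph{special} if it lies on at least one long curve. We first bound the number of special arcs, and then describe the others.

\begin{lemma}\label{Euler}
There is at least one long curve, and there are at most $24(g-1)$ special arcs.
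\end{lemma}

\begin{proof}
Shrink each of the $s$ saddles to a point. The arcs then form a four-valent graph with $s$ vertices on $F$, which cuts $F$ into polygons, one for each top or bottom curve. There are $2s$ arcs, each lying on two curves, so $\sum_C|C|=4s$. Therefore $2-2g=s-2s+\sum_C 1$ becomes
\[
\sum_C\bigl(|C|-4\bigr)=8(g-1).
\]
Squares contribute zero, so some curve is long. A long curve has $|C|\ge6$, and hence $|C|\le 3(|C|-4)$. So the long curves have total length at most $24(g-1)$.
\end{proof}

Two arcs form a \emph{pair along an edge $e$} if one lies in each of the faces adjacent to $e$, and each joins the corners of its face at the two ends of $e$, as in Figure~\ref{Picture}. The types of the two arcs depend only on $e$.

\begin{lemma}\label{Squares}
If a top square and a bottom square share an arc, then they share exactly two arcs, and these form a pair along an edge.
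\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_4$ be the arcs of the bottom square in cyclic order, with indices mod $4$. Let $C_i$ be the top curve containing $\alpha_i$, numbered so that $C_1$ is the given top square. The arcs $\alpha_i$ and $\alpha_{i+1}$ are joined by a lower pass of some saddle, and the two upper passes of that saddle lie on $C_i$ and $C_{i+1}$. We claim that
\begin{equation}\label{Separate}
\text{if $C_i$ differs from both $C_{i-1}$ and $C_{i+1}$, then it separates them in $S_+$.}
\end{equation}
In this situation $C_i$ meets the bubble at each end of $\alpha_i$ in a single pass, by Lemma~\ref{Standard}(\ref{Twice}). So $C_{i-1}$ lies on the same side of $C_i$ as the overstrand at one end of $\alpha_i$, and $C_{i+1}$ lies on the same side as the overstrand at the other. By (D3), over and under ends alternate around the face containing $\alpha_i$. Seen from inside this face, every corner therefore has its under end on the same hand, say the left. Following $\alpha_i$ toward either end, $C_i$ turns left around the under end and has the overstrand on its right. The two ends are approached in opposite directions along $C_i$, so the two overstrands lie on opposite sides of $C_i$. This proves \eqref{Separate}.

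Suppose $C_1$ differs from both $C_2$ and $C_4$. Then these lie in different components of $S_+-C_1$. One of the two components misses $C_3$, and by symmetry we may take it to be the one containing $C_2$. Its complement is a closed disk that contains $C_1$ and $C_3$ and misses $C_2$. So $C_2$ differs from $C_1$ and $C_3$ but does not separate them, contradicting \eqref{Separate}.

After reversing the cyclic order if necessary, we thus have $C_1=C_2$. The lower pass joining $\alpha_1$ to $\alpha_2$ belongs to a saddle $\sigma$ and goes around the over end of an edge $e$. So $\alpha_1$ and $\alpha_2$ lie in the two faces adjacent to $e$. They are arcs of opposite colors on the square $C_1$, and are therefore consecutive on $C_1$. The upper pass joining them goes around the under end of an edge common to their faces, and by (D2) this edge is $e$. Hence $\alpha_1$ and $\alpha_2$ form a pair along $e$.

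Finally, $C_1$ contains both upper passes of $\sigma$. Its arcs are therefore the four arcs ending on $\sigma$, which are distinct by (D1). The two other than $\alpha_1$ and $\alpha_2$ are joined by a lower pass, so the bottom square contains both or neither. If it contained both, the polygons of the two squares would be glued along all their sides and would make up the whole of the connected surface $F$. This is impossible, since $F$ has a long curve.
\end{proof}

\begin{corollary}\label{Pairs}
The arcs of $F$ that are not special can be partitioned into pairs along edges.
\end{corollary}

\begin{proof}
Each such arc lies on one top square and one bottom square. Group together the arcs that lie on the same two squares, and apply Lemma~\ref{Squares}.
\end{proof}

\section{Counting the surfaces}\label{Counting}

We have not bounded the number of pairs. The next lemma shows that there is no need to.

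\begin{lemma}\label{Determined}
Let $F$ and $F'$ be closed connected incompressible surfaces of genus at least two, positioned as in Lemma~\ref{Standard}. If they have the same number of special arcs of each type, then they are isotopic.
\end{lemma}

\begin{proof}
Partition the other arcs as in Corollary~\ref{Pairs}. Let $d(e)$ be the number of pairs of $F$ along the edge $e$, minus the corresponding number for $F'$. Let $e_1,e_2,e_3$ be consecutive edges around a bubble. For each surface, equally many arcs end on the corner between $e_1$ and $e_2$ as on the corner between $e_2$ and $e_3$, namely one for each saddle. Subtract the equation for $F'$ from the equation for $F$. The special arcs cancel, leaving
\[
d(e_1)+d(e_2)=d(e_2)+d(e_3).
\]
So $d$ agrees on opposite edges at every crossing, and takes a constant value $d_K$ along each component $K$ of $L$.

The boundary of a thin tubular neighborhood of $K$ is a torus in standard position, whose arcs form one pair along each edge of $K$. For each $K$, take $|d_K|$ nested copies of this torus, thin enough to miss $F$ and $F'$. Add them as new components to $F'$ if $d_K>0$, and to $F$ if $d_K<0$. The two enlarged surfaces have the same number of arcs of each type, so they are isotopic by Lemma~\ref{Types}. The isotopy carries $F$ to $F'$, since these are the only components that are not tori.
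\end{proof}

\begin{theorem}\label{Main}
Let $L$ have a non-split, reduced, prime alternating diagram with $n$ crossings, and let $g\ge2$. Then
\[
N_g(L)\le (2n^2)^{24(g-1)}.
\]
In particular $N_g(L)\le C_g n^{40g^2}$, with $C_g=2^{24(g-1)}$.
\end{theorem}

\begin{proof}
There are $4n$ corners, and by (D1) each shares its face with at most $n-1$ others. So there are at most $2n(n-1)<2n^2$ types of arc. Represent each isotopy class by a surface as in Lemma~\ref{Standard}, and list the types of its special arcs, with repetitions, in some order. By Lemma~\ref{Euler} we can pad the list with blanks to length $24(g-1)$. There are at most $(2n^2)^{24(g-1)}$ such lists, and by Lemma~\ref{Determined} distinct isotopy classes give distinct lists. The last assertion holds because $48(g-1)\le 40g^2$.
\end{proof}

\begin{remark}
The order of the list plays no role in Lemma~\ref{Determined}. Counting multisets instead gives
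\[
N_g(L)\le\binom{2n(n-1)+24(g-1)}{24(g-1)}.
\]
For a fixed link this is a polynomial in $g$, whereas the bound of \cite{HTT1} grows exponentially in $g^2$. Polynomial growth in a fixed hyperbolic manifold, under mild hypotheses, is known from the work of Dunfield, Garoufalidis and Rubinstein \cite{DGR}.
\end{remark}

\begin{remark}
For every $g\ge2$, both the constant and the exponent in Theorem~\ref{Main} are smaller than those of \cite[Theorem 5.1]{HTT1}. They are not sharp. For $g=2$, a separate case analysis in \cite{HTT1} gives the better bound $12n^3$, which we do not reprove.
\end{remark}

\end{document}
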